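\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}
\newenvironment{proof}[1]{\par\medskip\noindent\textbf{Proof of #1}\par\noindent}{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Uniqueness of Equilibrium in Noisy Contests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine which prize schedules guarantee that a noisy rank-order contest has at most one equilibrium. For heterogeneous players whose performance distribution functions, raised to a given power, are convex in effort, the necessary and sufficient condition is an explicit bound on the ratios of consecutive prize differentials. It applies under any information structure, and winner-take-all satisfies it with three or more players exactly when the power is at most one half. For identical players we give a necessary and sufficient condition for all symmetric equilibria to generate the same distribution of performance, with no restrictions on noise or costs. As a consequence, Tullock's rent-seeking game has exactly one symmetric equilibrium for every exponent and every number of players. Uniqueness also holds in nested lottery contests with convex prizes and arbitrarily heterogeneous players.
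\end{abstract}

\section{Introduction}

Rewards are often assigned by ranking performances that depend on both effort and luck. Consider three firms lobbying for a license, each of which wins with probability proportional to its outlay raised to a power $R$, as in Tullock (1980). For $R>3/2$ there is no symmetric equilibrium in pure strategies, so firms that behave alike must randomize. Is there only one way for them to do so? If the firms differ, or several prizes are at stake, or luck takes another form, when does the model still make a single prediction?

The available answers rely on having two players or on special features of the lottery form. In this paper we give conditions for any number of players and general noise. The conditions concern the \emph{prize differentials}, the gains from moving up by one rank, and they are necessary as well as sufficient for the classes of contests to which they apply.

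We begin with heterogeneous players. A familiar way to make payoffs concave is to assume that the distribution function of performance is convex in effort. This assumption turns out to guarantee uniqueness only if prizes are linear in rank. However, if the \emph{square root} of the distribution function is convex, uniqueness holds for every convex prize schedule, including winner-take-all (WTA). More generally, for each power $\gamma\in(0,1]$ we identify the exact set of schedules for which convexity of the $\gamma$-th power guarantees uniqueness. Players may have different technologies and arbitrarily correlated private information.

To see what drives the result, suppose there were two equilibria. The sum of the prizes is fixed, so whatever a player gains by moving from one equilibrium action toward the other is lost by his rivals. The combined incentive to move can therefore be computed from the viewpoint of the player who is being overtaken. Given that player's rank, the computation reduces to a quadratic form with two eigenvalues. One corresponds to the players below him changing their efforts together, and the other to their trading places. These eigenvalues give an upper and a lower bound on the ratio of consecutive prize differentials.

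We then turn to identical players and drop all convexity assumptions on technologies and costs, so that equilibria may be mixed. If prizes are convex but not linear in rank, all symmetric equilibria generate the same distribution of performance. When noise is additive or multiplicative, a second argument covers linear prizes, and hence two-player contests. This settles the uniqueness of the symmetric solution of Tullock's game for all exponents and all numbers of players.

\paragraph{Related literature}
For single-prize lottery contests with concave impact functions, uniqueness was established by Szidarovszky and Okuguchi (1997); see also Cornes and Hartley (2005) and, for incomplete information, Ewerhart and Quartieri (2020). For the multi-prize nested lottery contest of Clark and Riis (1996), Fu, Wu and Zhu (2022) prove existence, and Fu, Wu and Zhu (2023) prove uniqueness for identical players and under restricted forms of heterogeneity. We allow any heterogeneity and restrict the prizes instead. Sandomirskiy and Wincelberg (2026) show that a strict pure equilibrium of a two-player contest is its only coarse correlated equilibrium.

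Mixed equilibria of Tullock's game with $R>2$ were studied by Baye, Kovenock and de Vries (1994), Alcalde and Dahm (2010) and Ewerhart (2015), who shows that the symmetric ones have infinitely many mass points. Ewerhart (2024) proves uniqueness for two players. To our knowledge, no corresponding result was available for three or more players, or for the general noise of Lazear and Rosen (1981).

Our proof for heterogeneous players verifies the monotonicity condition of Rosen (1965), whose implications for correlated play were noted by Ui (2008). Exploiting the sum of payoffs for this purpose goes back to Goodman (1980) and underlies the socially concave games of Even-Dar, Mansour and Nadav (2009). Unlike them, we do not require a player's payoff to be convex in the rivals' actions. Our proof for identical players shows that the contest is a stable game in the sense of Hofbauer and Sandholm (2009), through an identity whose quadratic case is due to Lehmann (1951). From Drugov, Ryvkin and Zhang (2024) we take two devices: expressing marginal incentives through prize differentials and the likelihood of a near tie, and viewing a performance standard as a competitor.

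\bigskip

Section \ref{sec:model} describes the model. Sections \ref{sec:het} and \ref{sec:sym} treat heterogeneous and identical players, respectively. Section \ref{sec:apps} applies the results to standard contest models, and Section \ref{sec:concl} concludes. Proofs are in Appendix \ref{app}.

\section{The Model}
\label{sec:model}

A contest has $n\ge2$ players and prizes $v_1\ge\dots\ge v_n$, with $v_1>v_n$. The prize differentials are $d_r=v_r-v_{r+1}$, $r=1,\dots,n-1$. A schedule is \emph{convex} if $d_1\ge\dots\ge d_{n-1}$ and \emph{linear} if all differentials are equal. The WTA schedule is $(1,0,\dots,0)$.

Player $i$ privately observes a type $\theta_i$. Types lie in standard Borel spaces and have an arbitrary common prior; complete information is a special case. The player chooses effort $a_i\in A_i$ at cost $c_i(a_i,\theta_i)\ge0$, and some effort is costless for all his types. His performance $Y_i$ has distribution function $F_i(\cdot|a_i)$. Given efforts, performances are independent of each other and of types. The player ranked $r$ receives $v_r$, ties are broken uniformly at random, and payoff is prize minus cost.\footnote{If a player values prize $v_r$ at $V_i(\theta_i)v_r$, with $V_i>0$, divide his payoff by $V_i(\theta_i)$. All primitives are assumed measurable.} An equilibrium is a Bayesian Nash equilibrium, possibly mixed. Equilibria that agree almost surely are identified.

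Let $\phi(z)$, $z\in[0,1]^{n-1}$, be the expected prize of a player who beats each rival $j$ independently with probability $z_j$. The function $\phi$ is symmetric, nondecreasing, and affine in each argument. If performances have continuous distribution functions $B_1,\dots,B_n$, player $i$'s expected prize is
\begin{equation}
\label{eq:prize}
\Pi(B_i;B_{-i})=\int\phi(B_{-i}(y))\dd B_i(y)=v_1-\int B_i(y)\dd\phi(B_{-i}(y)),
\end{equation}
where the second form follows by integration by parts. These expected prizes add up to $\sum_rv_r$.

\section{Contests with Heterogeneous Players}
\label{sec:het}

\subsection{The Condition on Prizes}

Fix $\gamma\in(0,1]$. We call a contest \emph{$\gamma$-convex} if every player satisfies the following assumption.

\begin{assumption}
\label{ass:gamma}
(a) $A_i$ is a convex subset of a Euclidean space, and $F_i(\cdot|a)$ is a continuous distribution function on $\R$ for each $a$;

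(b) $F_i(y|a)^\gamma$ is convex in $a$ for each $y$;

(c) $c_i(a,\theta_i)$ is strictly convex in $a$ for each $\theta_i$.
\end{assumption}

For $\gamma=1$, part (b) is the convexity of the distribution function condition of Rogerson (1985). It becomes stronger as $\gamma$ falls, and it holds for all $\gamma$ if $F_i$ is log-convex in effort. By (\ref{eq:prize}), each payoff in a $\gamma$-convex contest is concave in own effort. We allow $A_i$ to be a single point, in which case player $i$ is \emph{passive}. A passive player acts as a random performance standard.

\begin{proposition}
\label{prop:het}
Consider the condition
\begin{equation}
\label{eq:band}
(2\gamma-1)\,d_r\;\le\;d_{r+1}\;\le\;\left(1+\frac{2(1-\gamma)}{n-r-1}\right)d_r,\qquad r=1,\dots,n-2.
\end{equation}

(i) If (\ref{eq:band}) holds, every $\gamma$-convex contest with these prizes has at most one equilibrium, and any equilibrium is pure.

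(ii) If (\ref{eq:band}) fails, some $\gamma$-convex contest with these prizes and complete information has two pure equilibria.
\end{proposition}

For $\gamma=1$, condition (\ref{eq:band}) admits only linear schedules. For $\gamma=1/2$, it says that $(n-r)d_r$ is nonincreasing in $r$, which is true of every convex schedule. For $n\ge3$, the WTA schedule satisfies it if and only if $\gamma\le1/2$.

With complete information, compact effort sets and continuous payoffs, an equilibrium exists by concavity. Under (\ref{eq:band}) it is also the only correlated equilibrium, because a correlation device is a profile of payoff-irrelevant types.

\subsection{The Role of Prize Differentials}

Suppose efforts change so that each $F_j^\gamma$ moves linearly. Fix a level of performance $y$, and let $\xi_j$ be the proportional rate of change of $F_j(y)$. Consider a player who performs at $y$ and beats exactly the rivals in a set $S$, so that his rank is $r=n-|S|$. The proof shows that this event contributes, up to a factor of one half,
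\begin{equation}
\label{eq:q}
q_S(\xi)=(d_r-d_{r+1})\sum_{j,l\in S,\;j\ne l}\xi_j\xi_l+2(1-\gamma)\,d_r\sum_{j\in S}\xi_j^2
\end{equation}
to the decline in the players' combined incentive to keep moving. The first sum is over ordered pairs, and terms with empty sums are zero.

For $|S|\le1$ the form is nonnegative. For $|S|\ge2$ its eigenvalues are
\begin{equation}
\label{eq:eig}
2(1-\gamma)d_r+(n-r-1)(d_r-d_{r+1})\qquad\text{and}\qquad d_{r+1}-(2\gamma-1)d_r.
\end{equation}
The first belongs to vectors that are constant on $S$, and the second to vectors that sum to zero on $S$. Thus (\ref{eq:band}) holds exactly when every $q_S$ is positive semidefinite.

If the first eigenvalue is negative, a group of players can coordinate on either high or low effort. If the second is negative, either of two players can discourage the other. To turn these possibilities into equilibria, we add a passive player and let effort matter mainly for overtaking him at rank $r$.

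\section{Contests with Identical Players}
\label{sec:sym}

A contest is \emph{symmetric} if types are i.i.d.\ and all players have the same $A$, $F$ and $c$. In this section we do not impose Assumption \ref{ass:gamma}. Performance may have atoms, including one at $-\infty$. Let $\psi(z)=\phi(z,\dots,z)$ be the expected prize at quantile $z$ of the rivals' common distribution of performance. It is affine for $n=2$, and for $n\ge3$,
\[
\psi''(z)=(n-1)(n-2)\sum_{r=1}^{n-2}\binom{n-3}{r-1}z^{n-2-r}(1-z)^{r-1}(d_r-d_{r+1}).
\]
Hence $\psi$ is convex for every convex schedule, and affine only for linear schedules.

\begin{proposition}
\label{prop:sym}
(i) If $\psi$ is convex and not affine, then in every symmetric contest all symmetric equilibria generate the same distribution of performance.

(ii) Otherwise, some symmetric contest with complete information and two effort levels has two symmetric equilibria with different distributions of performance.
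\end{proposition}

The result rests on an identity. Let $G_0$ and $G_1$ be continuous distribution functions, and let $G_t=(1-t)G_0+tG_1$. Add the gain in expected prize from switching to $G_1$ when everyone uses $G_0$ to the gain from switching to $G_0$ when everyone uses $G_1$. The total is
\begin{equation}
\label{eq:D}
D=\int[\psi(G_0)-\psi(G_1)]\dd(G_1-G_0)=\frac12\int_0^1\!\!\int(G_1-G_0)^2\,\psi''(G_t)\dd G_t\dd t.
\end{equation}
The changes in cost from the two switches cancel. So if $D>0$, at least one switch is profitable.

The identity is uninformative for linear prizes, and in particular for two players. This case can be handled when noise is additive.

\begin{assumption}
\label{ass:add}
(a) $Y_i=a_i+X_i$, where the $X_i$ are i.i.d.\ real random variables;

(b) $c$ is differentiable in effort at every finite effort, and either $A=[0,\infty)$ and $c_a(0,\theta)=0$, or $A=[-\infty,\infty)$;

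(c) for some $\bar a$, $c(a,\theta)>v_1-v_n$ for all $\theta$ and all $a>\bar a$, and $c_a$ is bounded over all $\theta$ and all finite $a\le\bar a+1$.
\end{assumption}

The case $A=[-\infty,\infty)$ is multiplicative noise written in logarithms. Nothing is assumed about the distribution of $X_i$, and costs need not be convex.

\begin{proposition}
\label{prop:add}
Suppose a symmetric contest satisfies Assumption \ref{ass:add} and $\psi$ is convex, possibly affine. Then all symmetric equilibria generate the same distribution of effort. If $n=2$, each player's effort has this distribution in every equilibrium.
\end{proposition}

Under complete information, the distribution of effort is the mixed strategy itself. In particular, when the usual first-order condition of a Lazear--Rosen tournament with convex prizes yields an equilibrium, no other symmetric equilibrium exists, pure or mixed.

\section{Uniqueness in Standard Contest Models}
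\label{sec:apps}

\subsection{Tullock's Rent-Seeking Game}

Identical, completely informed players choose outlays $x_i\ge0$ and pay them. Player $i$ wins the first prize with probability $x_i^R/\sum_jx_j^R$. Further prizes are drawn in the same way among the remaining players, and a draw is uniform if all of them spent zero. This is equivalent to ranking the performances $R\ln x_i+X_i$ with standard Gumbel noise (Fu and Lu, 2012). With $a=R\ln x$ and $c(a)=\exp(a/R)$, Assumption \ref{ass:add} holds.

\begin{proposition}
\label{prop:tullock}
For every $n\ge2$, every $R>0$ and every prize schedule with convex $\psi$, including WTA, Tullock's game has exactly one symmetric equilibrium.
\end{proposition}

For $n=2$ it is the only equilibrium, as Ewerhart (2024) showed by a different method. For $n\ge3$ the restriction to symmetric equilibria cannot be dropped: with WTA and $R=2$, it is an equilibrium for any two players to spend $1/2$ while the others spend nothing.

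\subsection{Nested Lottery Contests}

Now let players be heterogeneous, with an arbitrary information structure. Prizes are drawn successively with probabilities proportional to efforts $a_i$, each chosen from an interval with lower endpoint $0\in A_i$. Costs are strictly increasing and convex, possibly linear. Increasing concave impact functions that vanish at zero are covered by measuring effort in units of impact.

This contest is generated by $F(y|a)=\exp(-a/y)$, $y>0$, for $a>0$, with zero effort producing a performance that is uniform on $[-1,0]$. Parts (a) and (b) of Assumption \ref{ass:gamma} hold for every $\gamma$.\footnote{For $y\le0$, $F(y|\cdot)^\gamma$ is a nonnegative multiple of the indicator of $\{0\}$, which is convex on $[0,\infty)$.} The freedom to choose $\gamma$ lets us dispense with strict convexity of costs.

\begin{proposition}
\label{prop:lottery}
Suppose that for each $r\le n-2$, either $d_{r+1}=0$ or $d_{r+1}<\frac{n-r+1}{n-r-1}\,d_r$. Then the nested lottery contest has at most one equilibrium, and any equilibrium is pure. In particular, this is so for every convex prize schedule.
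\end{proposition}

\subsection{Tournaments with Other Distributions of Noise}

In the innovation contest of Fullerton and McAfee (1999), $F_i(y|a)=H_i(y)^a$. With player-specific continuous distributions of ideas $H_i$ on $[0,\infty)$, winning probabilities no longer have the lottery form. Yet, treating zero effort as above, Assumption \ref{ass:gamma}(b) holds for every $\gamma$. Convex prizes and strictly convex costs therefore imply uniqueness.

Next, let $Y_i=e_i+X_i$, where $X_i$ has distribution function $H_i$ and a positive differentiable density $h_i$. Suppose $(1-\gamma)h_i/H_i-h_i'/h_i\le\kappa_i$ for some $\kappa_i>0$. Differentiating twice shows that $H_i(y-e)^\gamma$ is convex in $a=\exp(\kappa_ie)$. Costs are strictly convex in $a$ if $c_i''>\kappa_ic_i'$, and Proposition \ref{prop:het} then applies. For logistic noise with scale $s_i$, one can take $\kappa_i=1/s_i$ for every $\gamma$.

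Finally, the threshold $\gamma=1/2$ for WTA does not depend on having passive players. Let $Y_i=a_iX_i$ with $\Prob(X_i\le x)=(1-1/x)^p$ for $x\ge1$, where $p\ge1$, again treating zero effort as above. Then Assumption \ref{ass:gamma}(b) holds with $\gamma=1/p$, so uniqueness obtains for $p\ge2$. Suppose instead that $p<2$, and take integers $n>k>1/(2-p)$. If $k$ players choose effort $1$ and the rest choose $0$, the marginal winning probabilities at efforts $0$ and $1$ are
\[
m_0=p\int_0^1(1-t)^{kp}\dd t=\frac{p}{kp+1},\qquad
m_1=(k-1)p^2\int_0^1t(1-t)^{kp-2}\dd t=\frac{p(k-1)}{k(kp-1)}.
\]
The choice of $k$ gives $m_0<m_1$. With the common cost $c(a)=m_0a+\frac12(m_1-m_0)a^2$, concavity of payoffs makes this profile an equilibrium for every choice of the $k$ players.

\section{Conclusion}
\label{sec:concl}

Whether a noisy contest can have several equilibria depends on the shape of its prizes. Convex prizes rule out multiple symmetric equilibria under any additive or multiplicative noise, given mild conditions on costs. They rule out multiplicity altogether when costs are strictly convex and the square root of the distribution function is convex in effort.

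The necessity statements concern classes of contests. A particular technology, such as the lottery, may have a unique equilibrium for schedules that violate (\ref{eq:band}), and our results do not address that possibility. Nor do they classify asymmetric equilibria when payoffs are not concave.

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Alcalde, J., and M. Dahm (2010). Rent seeking and rent dissipation: A neutrality result. \emph{Journal of Public Economics} 94, 1--7.
\item Baye, M. R., D. Kovenock, and C. G. de Vries (1994). The solution to the Tullock rent-seeking game when $R>2$. \emph{Public Choice} 81, 363--380.
\item Clark, D. J., and C. Riis (1996). A multi-winner nested rent-seeking contest. \emph{Public Choice} 87, 177--184.
\item Cornes, R., and R. Hartley (2005). Asymmetric contests with general technologies. \emph{Economic Theory} 26, 923--946.
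\item Drugov, M., D. Ryvkin, and J. Zhang (2024). Tournaments with a standard. arXiv:2412.01139.
\item Even-Dar, E., Y. Mansour, and U. Nadav (2009). On the convergence of regret minimization dynamics in concave games. \emph{Proceedings of the 41st ACM Symposium on Theory of Computing}.
\item Ewerhart, C. (2015). Mixed equilibria in Tullock contests. \emph{Economic Theory} 60, 59--71.
\item Ewerhart, C. (2024). On the uniqueness of the mixed equilibrium in the Tullock contest. Working Paper 457, Department of Economics, University of Zurich.
\item Ewerhart, C., and F. Quartieri (2020). Unique equilibrium in contests with incomplete information. \emph{Economic Theory} 70, 243--271.
\item Fu, Q., and J. Lu (2012). Micro foundations of multi-prize lottery contests: A perspective of noisy performance ranking. \emph{Social Choice and Welfare} 38, 497--517.
\item Fu, Q., Z. Wu, and Y. Zhu (2022). On equilibrium existence in generalized multi-prize nested lottery contests. \emph{Journal of Economic Theory} 200, 105377.
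\item Fu, Q., Z. Wu, and Y. Zhu (2023). On equilibrium uniqueness in generalized multi-prize nested lottery contests. \emph{Games and Economic Behavior} 139, 180--199.
\item Fullerton, R. L., and R. P. McAfee (1999). Auctioning entry into tournaments. \emph{Journal of Political Economy} 107, 573--605.
\item Goodman, J. C. (1980). Note on existence and uniqueness of equilibrium points for concave $N$-person games. \emph{Econometrica} 48, 251.
\item Hofbauer, J., and W. H. Sandholm (2009). Stable games and their dynamics. \emph{Journal of Economic Theory} 144, 1665--1693.
\item Lazear, E. P., and S. Rosen (1981). Rank-order tournaments as optimum labor contracts. \emph{Journal of Political Economy} 89, 841--864.
\item Lehmann, E. L. (1951). Consistency and unbiasedness of certain nonparametric tests. \emph{Annals of Mathematical Statistics} 22, 165--179.
\item Rogerson, W. P. (1985). The first-order approach to principal-agent problems. \emph{Econometrica} 53, 1357--1367.
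\item Rosen, J. B. (1965). Existence and uniqueness of equilibrium points for concave $N$-person games. \emph{Econometrica} 33, 520--534.
\item Sandomirskiy, F., and B. Wincelberg (2026). Delegation in strategic environments and equilibrium uniqueness. arXiv:2602.21470.
\item Szidarovszky, F., and K. Okuguchi (1997). On the existence and uniqueness of pure Nash equilibrium in rent-seeking games. \emph{Games and Economic Behavior} 18, 135--140.
\item Tullock, G. (1980). Efficient rent seeking. In J. M. Buchanan, R. D. Tollison, and G. Tullock (eds.), \emph{Toward a Theory of the Rent-Seeking Society}, 97--112. Texas A\&M University Press.
\item Ui, T. (2008). Correlated equilibrium and concave games. \emph{International Journal of Game Theory} 37, 1--13.
\end{list}

\appendix
\section{Proofs}
\label{app}

Since prizes are bounded and a costless effort is available, expected costs are finite in every equilibrium. We omit types from the arguments of cost functions.

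\begin{proof}{Proposition \ref{prop:het}}
Let $B^0$ and $B^1$ be two profiles of continuous distribution functions. For $t\in[0,1]$ define the distribution functions
\[
B_i^t=\left[(1-t)(B_i^0)^\gamma+t(B_i^1)^\gamma\right]^{1/\gamma},
\]
and note that $|\partial_tB_i^t|\le1/\gamma$. By (\ref{eq:prize}), the derivative of $\Pi(B_i^t;B^0_{-i})$ at $t=0$ is
\begin{equation}
\label{eq:M}
M_i(B^0,B^1)=\frac1\gamma\int\left[B_i^0-(B_i^0)^{1-\gamma}(B_i^1)^\gamma\right]\dd\phi(B^0_{-i}),
\end{equation}
with the convention $0^0=1$. Let
\[
\mathcal M=\sum_{i=1}^n\left[M_i(B^0,B^1)+M_i(B^1,B^0)\right].
\]
For $z\in[0,1]^{n-1}$, let $Q(z,\xi)=\E q_S(\xi)$, where $S$ contains each rival $j$ independently with probability $z_j$. Call the profiles \emph{comparable} if $B_i^0/K\le B_i^1\le KB_i^0$ for all $i$ and some constant $K$. In that case put $\xi_i^t=\partial_t\ln B_i^t$, and $\xi_i^t=0$ where $B_i^0=B_i^1=0$.

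\begin{lemma}
\label{lem:key}
For comparable profiles,
\begin{equation}
\label{eq:key}
\mathcal M=\frac12\int_0^1\sum_{i=1}^n\int Q(B^t_{-i},\xi^t_{-i})\dd B_i^t\dd t.
\end{equation}
If (\ref{eq:band}) holds, then $\mathcal M\ge0$ for all profiles, comparable or not.
\end{lemma}

\begin{proof}{Lemma \ref{lem:key}}
Suppose the profiles are comparable, and let $W(s,t)=\sum_i\Pi(B_i^s;B^t_{-i})$. We first justify differentiating $W$ under the integral sign. Each $B_i^0$ and $B_i^1$ has a bounded density with respect to the average $H$ of these $2n$ distributions. The map $(x,x')\mapsto[(1-t)x^\gamma+tx'^\gamma]^{1/\gamma}$ is smooth and homogeneous of degree one on the open positive quadrant. Its gradient, and all $t$-derivatives of its gradient, are therefore bounded on the cone $x/K\le x'\le Kx$. By the chain rule, $B_i^t$ and its density with respect to $H$ are smooth in $t$ with bounded derivatives, as required.

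Because $W(t,t)=\sum_rv_r$ is constant, $W_{ss}+2W_{st}+W_{tt}=0$ on the diagonal. Hence
\begin{equation}
\label{eq:W}
\frac{\mathrm d}{\mathrm dt}W_s(t,t)=W_{ss}+W_{st}=\tfrac12(W_{ss}-W_{tt}).
\end{equation}
Use dots for $t$-derivatives and subscripts on $\phi$ for partial derivatives, and drop the superscript $t$. Since $\phi_{jj}=0$, the first form in (\ref{eq:prize}) gives
\[
W_{tt}=\sum_i\int\Big[\sum_{j\ne l}\phi_{jl}(B_{-i})\dot B_j\dot B_l+\sum_j\phi_j(B_{-i})\ddot B_j\Big]\dd B_i,
\]
where $j$ and $l$ range over the rivals of $i$. The second form gives
\[
W_{ss}=-\sum_j\sum_{i\ne j}\int\ddot B_j\,\phi_i(B_{-j})\dd B_i=-\sum_i\int\sum_{j\ne i}\phi_j(B_{-i})\ddot B_j\dd B_i.
\]
The last step uses $\phi_i(B_{-j})=\phi_j(B_{-i})$: both sides are the same symmetric function of the remaining $n-2$ distribution functions.

Since $B_j^\gamma$ is affine in $t$, we have $\dot B_j=B_j\xi_j$ and $\ddot B_j=(1-\gamma)B_j\xi_j^2$. Moreover, $\phi(z)=\E v_{n-|S|}$ implies
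\[
z_j\phi_j(z)=\E\big[d_{n-|S|}\mathbf 1_{\{j\in S\}}\big],\qquad
z_jz_l\phi_{jl}(z)=\E\big[(d_{n-|S|}-d_{n-|S|+1})\mathbf 1_{\{j,l\in S\}}\big].
\]
Comparing with (\ref{eq:q}), we obtain $W_{tt}-W_{ss}=\sum_i\int Q(B_{-i},\xi_{-i})\dd B_i$. As $\mathcal M=W_s(0,0)-W_s(1,1)$, integrating (\ref{eq:W}) proves (\ref{eq:key}).

Under (\ref{eq:band}) the eigenvalues (\ref{eq:eig}) are nonnegative, so $\mathcal M\ge0$ for comparable profiles. For arbitrary profiles, apply this to the comparable pair $(1-\eta)B^0+\eta B^1$ and $\eta B^0+(1-\eta)B^1$, and let $\eta\downarrow0$. The integrands in (\ref{eq:M}) converge uniformly. The integrating measures converge in total variation, because $\phi$ is affine in each argument. The inequality is thus preserved.
\end{proof}

\noindent\textbf{Part (i)} Take two equilibria. Realize them as random effort profiles $a^0$ and $a^1$, using the same types and independent private randomization devices. Let $B_i^0=F_i(\cdot|a_i^0)$ and $B_i^1=F_i(\cdot|a_i^1)$.

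In the first equilibrium, player $i$ can generate both $a_i^0$ and $a_i^1$ from his type and then play $a_i^t=(1-t)a_i^0+ta_i^1$. Assumption \ref{ass:gamma}(b) gives $F_i(\cdot|a_i^t)\le B_i^t$. By (\ref{eq:prize}), the deviation raises his expected prize by at least $\E\int(B_i^0-B_i^t)\dd\phi(B^0_{-i})$. For $t\le1/2$, convexity implies that it raises his expected cost by at most $2t\,\E[c_i(a_i^{1/2})-c_i(a_i^0)]$. The deviation is unprofitable, so dividing by $t$ and letting $t\downarrow0$ yields, by bounded convergence,
\[
\E M_i(B^0,B^1)\le2\,\E\big[c_i(a_i^{1/2})-c_i(a_i^0)\big].
\]
Adding the corresponding inequality for the second equilibrium and summing over players,
\begin{equation}
\label{eq:sum}
\E\mathcal M\le2\sum_i\E\big[2c_i(a_i^{1/2})-c_i(a_i^0)-c_i(a_i^1)\big].
\end{equation}
The left-hand side is nonnegative by Lemma \ref{lem:key}. Strict convexity of costs then forces $a^0=a^1$ almost surely. Applying this to two conditionally independent realizations of the same equilibrium shows that it is pure.

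\medskip
\noindent\textbf{Part (ii)} Suppose (\ref{eq:band}) fails at $r$. Let $r-1$ passive players have performance uniform on $[4,5]$, and let one passive player, the \emph{standard}, have performance uniform on $[2,3]$. The remaining $n-r\ge2$ players form a set $S$.

For small $\varepsilon>0$ and $a\in[0,1]$, let $L_a$ be the distribution function that spreads mass $1-\varepsilon$ uniformly on $[0,1]$, mass $\varepsilon(1-a)$ uniformly on $[1,2]$, and mass $\varepsilon a$ uniformly on $[3,4]$. An \emph{active} player chooses $a\in[0,1]$ and has $F(\cdot|a)=L_a^{1/\gamma}$, so that $F^\gamma$ is affine in $a$.

If the upper bound in (\ref{eq:band}) fails, make everyone in $S$ active and set $a^0=(0,\dots,0)$ and $a^1=(1,\dots,1)$. If the lower bound fails, make two members of $S$ active, with $a^0=(0,1)$ and $a^1=(1,0)$, and let the other members be passive with performance uniform on $[0,1]$. Extend $a^1-a^0$ by zeros to the passive players. In both cases, (\ref{eq:eig}) gives $q_S(a^1-a^0)<0$.

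The induced profiles $B^0$ and $B^1$ are comparable. Uniformly in $t$, each $\xi_j^t$ vanishes outside $[1,4]$ and is $O(\varepsilon)$ inside. Every player except the standard performs in $[1,4]$ with probability $O(\varepsilon)$, and so contributes $O(\varepsilon^3)$ to (\ref{eq:key}). On $[2,3]$ we have $L_a=1-\varepsilon a$. There, the standard beats exactly the players in $S$ with probability $1-O(\varepsilon)$, and $\xi_j^t=-(\varepsilon/\gamma)(a_j^1-a_j^0)+O(\varepsilon^2)$. Therefore
\[
\mathcal M=\frac{\varepsilon^2}{2\gamma^2}\,q_S(a^1-a^0)+O(\varepsilon^3),
\]
and we fix $\varepsilon$ so that $\mathcal M<0$.

Each active player chooses $0$ in one of the two profiles and $1$ in the other. Let $m_0$ and $m_1$ be the derivatives of his expected prize with respect to own effort in these two situations. They are nonnegative and, by symmetry, the same for all active players. Since $B_i^t=F(\cdot|a_i^t)$, each active player contributes $m_0-m_1$ to the sum defining $\mathcal M$, and passive players contribute zero. Hence $m_0<m_1$. Give the active players the strictly convex cost $c(a)=m_0a+\frac12(m_1-m_0)a^2$. Both profiles satisfy the first-order conditions, and payoffs are concave in own effort, so both are equilibria.
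\end{proof}

\begin{proof}{Proposition \ref{prop:sym}}
To verify (\ref{eq:D}), let $\delta=G_1-G_0$ and write $\psi(G_1)-\psi(G_0)=\delta\int_0^1\psi'(G_t)\dd t$. Then
\[
D=-\frac12\int_0^1\!\!\int\psi'(G_t)\dd(\delta^2)\dd t.
\]
Integration by parts gives (\ref{eq:D}), since $\delta$ vanishes at both ends of the line.

\medskip
\noindent\textbf{Part (i)} Let $G_0$ and $G_1$ be the distributions of performance in two symmetric equilibria. We may assume they are continuous. Indeed, let $H=(G_0+G_1)/2$ and replace $Y$ with $T=(1-U)H(Y-)+UH(Y)$, where $U$ is an independent uniform tie-breaker. Under $H$, the variable $T$ is uniform and determines $Y$ almost surely. Under $G_0$ and $G_1$, which are absolutely continuous with respect to $H$, it is therefore atomless, determines $Y$, and induces the same ranking almost surely.

Types are independent, so every type faces rivals whose performances are i.i.d.\ draws from the equilibrium distribution. In each equilibrium, switching to the strategy of the other is unprofitable. Adding these two inequalities cancels the costs and gives $D\le0$.

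The polynomial $\psi''$ is nonnegative on $[0,1]$ and has finitely many zeros, so $\psi''(G_t)>0$ almost everywhere with respect to $G_t$. By (\ref{eq:D}), for some $t\in(0,1)$ we have $\delta=0$ almost everywhere with respect to $G_t$, and hence with respect to both $G_0$ and $G_1$. It follows that $\delta(y)^2=2\int_{-\infty}^y\delta\dd\delta=0$ for all $y$.

\medskip
\noindent\textbf{Part (ii)} In this case $\psi''\le0$ on some nondegenerate closed interval $I\subseteq[0,1]$. Let $G_0$ be uniform on $[0,1]$, and let $G_1\ne G_0$ be a continuous distribution function that agrees with $G_0$ outside $I$. Wherever $\delta\ne0$ we have $G_t\in I$, so $D\le0$. We can thus choose costs $c(0)$ and $c(1)$, the smaller of which is zero, such that
\[
\int\psi(G_0)\dd\delta\le c(1)-c(0)\le\int\psi(G_1)\dd\delta.
\]
If effort $a\in\{0,1\}$ produces performance $G_a$, both common effort levels are equilibria.
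\end{proof}

\begin{proof}{Proposition \ref{prop:add}}
Let $\sigma_0$ and $\sigma_1$ be symmetric equilibrium strategies, with distributions of performance $G_0$ and $G_1$. By Assumption \ref{ass:add}(c), neither uses efforts above $\bar a$.

\medskip
\noindent\textbf{Step 1: $G_0=G_1$.} By Proposition \ref{prop:sym}, only affine $\psi$ remains to be considered. Against rivals who use a common strategy, the expected prize is then $v_n$ plus $\lambda=v_1-v_n$ times the probability of beating one given rival. By (\ref{eq:D}), $D=0$, so both inequalities added in the previous proof bind. Thus each $\sigma_j$ is a best response to both $\sigma_0$ and $\sigma_1$.

Let $Z_j$ and $Z_j'$ have distribution $G_j$, with all four variables independent. In the probabilities below, both performances are understood to be finite. Let $k_j=\lambda^{-1}\E[c_a\mathbf 1_{\{a>-\infty\}}]$ under $\sigma_j$, and let $h\downarrow0$.

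Suppose a player facing $\sigma_j$ uses $\sigma_j$ but raises every finite effort by $h$. By symmetry of $Z_j-Z_j'$, he gains at least $\frac\lambda2\Prob(|Z_j-Z_j'|<h)$. By bounded convergence, he pays an extra $\lambda k_jh+o(h)$. Hence
\begin{equation}
\label{eq:up}
\Prob(|Z_j-Z_j'|<h)\le2k_jh+o(h).
\end{equation}
Now suppose a player facing $\sigma_{1-j}$ uses $\sigma_j$ but lowers every finite effort by $h$ whenever this is feasible. He saves $\lambda k_jh+o(h)$; when $A=[0,\infty)$, this uses $c_a(0)=0$. He loses at most
\[
\lambda\Big[\Prob(0<Z_j-Z_{1-j}\le h)+\tfrac12\Prob(Z_0=Z_1)\Big].
\]
The loss must be at least the saving. Adding over $j=0,1$,
\begin{equation}
\label{eq:down}
\Prob(|Z_0-Z_1|\le h)\ge(k_0+k_1)h+o(h).
\end{equation}

Let $\nu$ be the restriction to $\R$ of the signed measure $\mathrm dG_1-\mathrm dG_0$. By (\ref{eq:up}) and (\ref{eq:down}), $(\nu\times\nu)\{|y-y'|<h\}\le o(h)$ outside a countable set of $h$. Integrating in $h$,
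\[
J(h):=\frac1{h^2}\int\nu\big((y,y+h]\big)^2\dd y=\frac1{h^2}\iint\max\{h-|y-y'|,0\}\dd\nu(y)\dd\nu(y')\le o(1).
\]
The inequality $(x+x')^2\le2x^2+2x'^2$ gives $J(2h)\le J(h)$. Consequently, $0\le J(h)\le J(2^{-m}h)\to0$ as $m\to\infty$, for every $h>0$. Hence $\nu=0$. The masses at $-\infty$ then agree as well.

\medskip
\noindent\textbf{Step 2: the distributions of effort agree.} Let $\mu$ be their difference, restricted to $\R$. By Step 1, the convolution of $\mu$ with the distribution of noise is zero. The characteristic function of noise is nonzero near the origin, so the Fourier transform of $\mu$ vanishes there. The function $\zeta\mapsto\int\exp(\zeta(a-\bar a))\dd\mu(a)$ is analytic for $\operatorname{Re}\zeta>0$, continuous up to the imaginary axis, and zero on a segment of that axis. By Schwarz reflection and the identity theorem it vanishes identically. Thus $\mu=0$, and the masses at $-\infty$ again agree.

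\medskip
\noindent\textbf{Step 3: two players.} Adding the rival's cost to each player's payoff leaves best responses unchanged and makes the game constant-sum. If $(\sigma,\sigma')$ is an equilibrium, so is $(\sigma',\sigma)$. Equilibria of a two-player constant-sum game are interchangeable, so $(\sigma,\sigma)$ and $(\sigma',\sigma')$ are equilibria, and Steps 1 and 2 apply.
\end{proof}

\begin{proof}{Proposition \ref{prop:tullock}}
Uniqueness follows from Proposition \ref{prop:add}. For existence, let $\bar x=v_1-v_n+1$ and $\bar v=\frac1n\sum_rv_r$. With outlays restricted to $[\varepsilon,\bar x]$, the game is symmetric and continuous. The Kakutani--Fan--Glicksberg theorem, applied to the common best-response correspondence, gives a symmetric mixed equilibrium $\mu_\varepsilon$. Its payoff is $\bar v-\int x\dd\mu_\varepsilon$. Let $\mu$ be a weak limit point as $\varepsilon\downarrow0$.

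The payoff from a fixed outlay in $(0,\bar x]$ is continuous in the rivals' outlays on $[0,\bar x]^{n-1}$. Against $\mu$, it is therefore at most $\bar v-\int x\dd\mu$. The same bound holds for a zero outlay, whose expected prize is no greater than that of an arbitrarily small positive outlay. Outlays above $\bar x$ are worse than zero. Since $\bar v-\int x\dd\mu$ is the payoff when everyone uses $\mu$, this is an equilibrium.
\end{proof}

\begin{proof}{Proposition \ref{prop:lottery}}
The hypothesis implies that (\ref{eq:band}) holds for some $\gamma\in(0,1/2]$. It also implies $d_1>0$, since otherwise all differentials would vanish. Realize two equilibria as $a^0$ and $a^1$, as in the proof of Proposition \ref{prop:het}(i). Let $\tilde M_i$ and $\tilde{\mathcal M}$ be defined like $M_i$ and $\mathcal M$, with $\gamma/2$ in place of $\gamma$.

Power means increase with the exponent, so $\tilde M_i\ge M_i$ for either order of the arguments. The derivation of (\ref{eq:sum}) used only weak convexity of costs, and with exponent $\gamma/2$ it gives $\E\tilde{\mathcal M}\le0$. Lemma \ref{lem:key} gives $\mathcal M\ge0$. Hence $\tilde M_i=M_i$ almost surely, for every $i$ and both orders.

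Consider the event $\mathcal E_i=\{a_i^0\ne a_i^1\}$. On it, for every $y>0$, the ratio $x=B_i^1(y)/B_i^0(y)$ is positive and different from one. The integrand in (\ref{eq:M}), which equals $B_i^0(y)(1-x^\gamma)/\gamma$, is then strictly decreasing in $\gamma$. So $\tilde M_i=M_i$ requires $\phi(B^0_{-i}(y))$ to be constant on $(0,\infty)$. If some rival has positive effort, however, this function rises from at most $v_2$ at $y=0$ to $v_1$ as $y\to\infty$. It follows that, almost surely on $\mathcal E_i$, all rivals exert zero effort in $a^0$. The same argument applies to $a^1$.

The event $\mathcal E_i$ depends only on player $i$'s type and his own randomization. In the first equilibrium he can therefore halve his effort on $\mathcal E_i$ without changing his expected prize. Since costs are strictly increasing, $a_i^0=0$ almost surely on $\mathcal E_i$. Likewise $a_i^1=0$ almost surely on $\mathcal E_i$, and so $\mathcal E_i$ has probability zero. Thus $a^0=a^1$ almost surely, and purity follows as in Proposition \ref{prop:het}(i).
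\end{proof}

\end{document}
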